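\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tB}{\tau_{_{\mathrm{BCOV}}}}
\newcommand{\eB}{\eta_{_{\mathrm{BCOV}}}}
\newcommand{\cst}{\mathrm{const.}\,}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tx}{\mathtt{x}}
\newcommand{\ty}{\mathtt{y}}
\newcommand{\tz}{\mathtt{z}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short derivation of the BCOV cusp forms of lattice polarized K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

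\begin{abstract}
Hosono and Kanazawa showed that their BCOV formula gives eta products for families of K3 surfaces of Picard rank 19, and the Igusa cusp forms for Clingher--Doran's family. They also obtained a K3 differential operator for each genus zero group $\Gamma_0(n)_+$. Their proofs are explicit calculations, done case by case. We give short proofs of the three results which can be checked by hand. No Picard--Fuchs equation has to be solved.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The genus one potential of Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV} is built from a period, the Jacobian of the mirror map, and a holomorphic factor fixed by boundary conditions. Hosono and Kanazawa \cite{HK} carried this expression over from Calabi--Yau threefolds to lattice polarized K3 surfaces. They discovered that the inverse of the resulting function $\tB$ is often a cusp form.

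Their main result has three parts. First, for the families over $\PP^1$ of Lian and Yau \cite{LY1,LY2} with modular group $\Gamma_0(n)_+$, the function $\tB^{-1}$ is an explicit eta product $\eB$, up to a power of the mirror map if there is no orbifold point \cite[Props.~4.1, 4.3, 4.5]{HK}. Second, for every genus zero group $\Gamma_0(n)_+$, this eta product gives rise to a third order \textit{K3 differential operator} \cite[Prop.~4.9]{HK}. Third, for the $U\oplus E_8(-1)\oplus E_7(-1)$-polarized family of Clingher and Doran \cite{CD}, one has
\[
\tB^{-1}=\cst\chi_{10}^{1/10}\qquad\text{or}\qquad
\tB^{-1}=\cst\big(3\chi_{12}+\chi_{10}\cE_4^{1/2}\big)^{1/12},
\]
according to the choice of an orbifold point \cite[Props.~5.5, 5.6]{HK}.

The only proofs known to us are those of \cite{HK}. There the first part is checked for each family on $q$-expansions. The second is checked for each of the 65 groups by searching for an operator which annihilates a long power series. The third uses a system of five partial differential operators, its Yukawa couplings and discriminant, a comparison of expansions to high order, and the local solutions for each of 16 triangulations.

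We prove the three parts in \textbf{Theorems \ref{thm:eta}, \ref{thm:op}} and \textbf{\ref{thm:igusa}}. The first two follow from one product formula for the derivative of a Hauptmodul (\textbf{Proposition \ref{prop:product}}). This also proves \cite[Conj.~4.8]{HK} for groups with one cusp, and for groups with two cusps when these lie at $0$ and $\infty$. For the third part, we show that $\tB^{-1}$ is a monomial of weight one in four forms $f_1,f_6,f_{10},f_{12}$. At each torus fixed point of the parameter space one $f_k$ dominates the others, and a single simplex of the triangulation tells which (\textbf{Lemma \ref{lem:facet}}). The orbifold points are those with $k=10$ or $12$, and regularity there forces the monomial to be $f_k^{1/k}$.

As in \cite{HK}, we start from the identification of mirror maps with Thompson series \cite{LY1,LY2} (see also \cite{Do}), the list of genus zero groups \cite{CN}, and the inverse period map of \cite{CD}. We also use Igusa's description of the Siegel modular forms of even weight \cite{Ig}. From \cite{HK} we take the definitions and the choice of coordinates, but no result.

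Several ideas below have earlier sources. For square-free $n$, the product $\prod_{r|n}\eta(rt)$ was studied as the Kronecker limit function of $\Gamma_0(n)_+$ by Jorgenson, Smajlovi\'c and Then \cite{JST}. It is classical that a form of weight two satisfies a third order equation \cite[\S5.4]{Za}, and Lian and Wiczer \cite{LW} computed the Schwarzian equations of the Thompson series. Vinberg \cite{Vi} obtained Siegel modular forms from the periods of quartic K3 surfaces, and Proposition \ref{prop:period} is in that spirit. The Jacobian of Igusa's generators was studied by Aoki and Ibukiyama \cite{AI}.

Sect.~\ref{sec:def} recalls the BCOV formula. Sect.~\ref{sec:eta} treats the eta products and the K3 differential operators. Sect.~\ref{sec:CD}, which is independent of Sect.~\ref{sec:eta}, treats Clingher--Doran's family.

\section{\textbf{BCOV cusp forms}}\label{sec:def}

\subsection{Periods and mirror map}
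Consider a family of $\check M$-polarized (or polarizable) K3 surfaces over $\cM=(\CC^*)^r$, with holomorphic two forms $\omega_x$. Assume that $\check M^\perp=U\oplus M$, where $M$ has rank $r$. In the tube domain coordinates $t=(t_1,\dots,t_r)$ of the period domain $\Omega_{\check M}$, the period vector of $\omega_x$ is
\[
w(x)=w_0(x)\,\big(1,\,-\tfrac12(t,t)_M,\,t_1,\dots,t_r\big).
\]
It is locally holomorphic outside the discriminant, whose irreducible components we write as $\{dis_i(x)=0\}$. Put $q_k=e^{2\pi it_k}$. The origin is a \textit{large complex structure limit} (LCSL) if $w_0=1+O(x)$ and $x_k=q_k(1+O(q))$ there. The map $t\mapsto x(t)$ is then the \textit{mirror map}.

\subsection{BCOV formula and boundary conditions}
\begin{defn}[{\cite[Def.~3.1 and \S3.3]{HK}}]\label{def:BCOV}
For rational numbers $r_i,a_j$, the BCOV formula is, up to a constant factor,
\begin{equation}\label{eq:BCOV}
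\tB=\frac1{w_0^{\,r+1}}\,\frac{\partial(x_1,\dots,x_r)}{\partial(t_1,\dots,t_r)}
\prod_i dis_i(x)^{r_i}\prod_j x_j^{-1+a_j}.
\end{equation}
It is \textit{regular} at a point if its analytic continuation has a finite nonzero limit there. \textit{Conifold regularity} asks for this along the discriminant. An \textit{orbifold point} is a torus fixed point of the compactification of $\cM$ at which the local monodromy is finite, after a toric resolution if necessary. \textit{Orbifold regularity} asks for regularity at a chosen orbifold point.
\end{defn}

As in \cite{HK}, modular forms may have a multiplier system of absolute value one. Identities with fractional powers are meant near the LCSL, and elsewhere by analytic continuation.

\section{\textbf{$\tB$ and eta products}}\label{sec:eta}

\subsection{Genus zero groups}
The group $\Gamma=\Gamma_0(n)_+$ acts on the upper half plane $\HH_+$ through the matrices
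\begin{equation}\label{eq:AL}
g=\begin{pmatrix}ae&b\\ cn&de\end{pmatrix},\qquad a,b,c,d\in\ZZ,\quad \det g=e,\quad e\,|\,n,\quad (e,n/e)=1 .
\end{equation}
Assume that $\Gamma$ has genus zero, and let $T_n$ be its Thompson series. Fix any constant $c_n$ and put
\[
x(t)=\frac1{T_n(t)+c_n}=q+O(q^2),\qquad \dot x=q\frac{dx}{dq}.
\]
We identify $\overline{\HH_+/\Gamma}$ with $\PP^1$ by means of $x$. If $s\in\PP^1$ is not a cusp, $m_s$ denotes the ramification index of $x:\HH_+\to\PP^1$ over $s$.

Write $\eta_r(t)=\eta(rt)$. We call a product $\prod_{r|n}\eta_r^{d_r}$ with $d_r\in\QQ$ \textit{symmetric} if $d_r$ takes one value $d'$ when $(r,n/r)=1$ and one value $d''$ otherwise. The product $\eB$ of \cite[Def.~4.4]{HK} is the symmetric product with $\sum d_r=4$ and $d''=-d'$, except that $(d',d'')=(3,-1)$ for $n=8,27$ and $(d',d'')=(2,-1)$ for $n=24,54,56$. Its order in $q$ is
\[
\nu=\frac1{24}\sum_{r|n}r\,d_r .
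\]

\begin{lem}\label{lem:inv}
If $f=\prod\eta_r^{d_r}$ is symmetric, then $(\im t)^{\frac14\sum d_r}|f(t)|$ is $\Gamma$-invariant.
\end{lem}

\begin{proof}
Up to a constant, this function is $\prod h(rt)^{d_r}$, where $h(t)=(\im t)^{1/4}|\eta(t)|$ is $SL(2,\ZZ)$-invariant. Take $g$ as in \eqref{eq:AL}. Write $r=r_1r_2$ with $r_1|e$ and $r_2|(n/e)$, and put $r'=er_2/r_1$. Then
\[
r\cdot g(t)=\begin{pmatrix}ar_1&br_2\\ cn/(er_2)&de/r_1\end{pmatrix}(r't),
\]
and this matrix lies in $SL(2,\ZZ)$. Hence $h(r\cdot g(t))=h(r't)$. The map $r\mapsto r'$ is an involution of the divisors of $n$ which preserves $(r,n/r)$, so $d_{r'}=d_r$.
\end{proof}

\begin{lem}\label{lem:unit}
Let $f=\dot x^{\,k}\prod\eta_r^{d_r}$, with $k\in\ZZ$, have weight $2k+\frac12\sum d_r=0$. If $|f|$ is $\Gamma$-invariant, then $f$ is a finite product $\cst\prod_{s\in\CC}(x-s)^{e_s}$ with $e_s\in\QQ$.
\end{lem}

\begin{proof}
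For $g\in\Gamma$, the function $f(gt)/f(t)$ has absolute value one, so it is constant. Thus $d\log f$ descends to $\HH_+/\Gamma$. A point over $s$ where $f$ has order $j$ gives at most a simple pole, with residue $j/m_s$. For $g\in SL(2,\ZZ)$, the automorphy factors in $f(gt)$ cancel, and $f(gt)$ is a convergent Puiseux series in $q$. So at the cusps, too, $d\log f$ has at most simple poles with rational residues. Such a form on $\PP^1$ equals $\sum e_s\,dx/(x-s)$.
\end{proof}

\begin{prop}\label{prop:product}
We have
\begin{equation}\label{eq:product}
\dot x=x^{1-\nu}\,\eB\prod_{s\in\CC^*}(1-x/s)^{e_s},
\end{equation}
where the product is finite, $e_s\in\QQ$, and $e_s=1-1/m_s$ if $s$ is not a cusp.
\end{prop}

\begin{proof}
Both $(\im t)|\dot x|$ and $(\im t)|\eB|$ are $\Gamma$-invariant, so Lemma \ref{lem:unit} applies to $\dot x/\eB$. Its leading term $q^{1-\nu}$ fixes the constant and the power of $x$. At a point of $\HH_+$ over $s$, the functions $\dot x$, $x-s$ and $\eB$ have orders $m_s-1$, $m_s$ and $0$.
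\end{proof}

\subsection{Families of $\check M_{2n}$-polarizable K3 surfaces}
Now let $M=\langle2n\rangle$, so that $w=w_0\cdot(1,-nt^2,t)$. The families of Lian and Yau enter \cite[\S\S3.1, 4.1, 4.2]{HK} in the following setting.
\begin{itemize}
\item[(H1)] The origin is a LCSL, and the mirror map is $x=1/(T_n+c_n)$.
\item[(H2)] Over $\CC^*$ the form $\omega_x$ does not vanish, and the fibers are smooth except for ordinary double points over the discriminant $\{s_1,\dots,s_k\}$.
\end{itemize}
We put $dis_i=1-x/s_i$. We use (H2) only through the following consequence of simultaneous resolution \cite{At}: at each $s\in\CC^*$, the vector $w$ has a finite nonzero limit lying over a point of $\HH_+$, and $w$ is holomorphic at $s$ unless $s$ is some $s_i$. In particular, only $0$ and $\infty$ can be cusps.

\begin{thm}\label{thm:eta}
For every family satisfying \textup{(H1)} and \textup{(H2)}, the following hold.
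\begin{enumerate}
\item Conifold regularity holds if and only if $r_i=-1+1/m_{s_i}$ for all $i$. Then
\[
\tB=\cst\frac{x^a}{w_0}=\cst\frac{x^{a+\nu}}{\eB}.
\]
\item If $\infty$ is an orbifold point, orbifold regularity holds if and only if $a=-\nu$. Then $\tB^{-1}=\cst\eB$ is a cusp form of weight two for $\Gamma_0(n)_+$.
\item Otherwise $x(t)$ is an eta product, and there is $\rho>0$ such that $\tB^{-1}$ is a cusp form exactly for $-\rho<a<0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The Yukawa coupling $(\partial_xw,\partial_xw)=2n\,w_0^2\,(dt/dx)^2$ is a rational function of $x$, since the Gauss--Manin connection is algebraic. Together with \eqref{eq:product} and $w_0=1+O(x)$, this gives
\[
w_0=x^{-\nu}\eB\prod_{s\in\CC^*}(1-x/s)^{b_s}
\]
for some $b_s\in\QQ$. Both $w_0$ and $\eB$ have finite nonzero limits at each $s\in\CC^*$. Hence all $b_s$ vanish, and $w_0=x^{-\nu}\eB$. Outside the discriminant, $t$ is holomorphic in $x$, so $m_s=1$. Substituting \eqref{eq:product} into \eqref{eq:BCOV}, we get
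\[
\tB=\cst\frac{x^{a+\nu}}{\eB}\prod_i dis_i^{\;r_i+1-1/m_{s_i}},
\]
which proves (1).

Next we note the following. Let $f$ be a form of weight two with no zeros or poles on $\HH_+$. Then \textit{$f$ vanishes at some cusp}. Otherwise $\log((\im t)|f|)$ would tend to $+\infty$ at every cusp and would have a minimum, whereas its Laplacian is $-(\im t)^{-2}<0$.

(2) The monodromy at $\infty$ is finite exactly when $\infty$ is not a cusp. In that case $\eB$ has a finite nonzero limit there, so regularity means $a+\nu=0$. There is only one cusp, so $\eB$ is a cusp form by the note above.

(3) Here the cusps are $0$ and $\infty$, so $x$ and $w_0$ have no zeros or poles on $\HH_+$. Since $w_0$ has order zero at $x=0$, it has some order $\rho>0$ in $1/x$ at $\infty$. The orders of $x^{-a}w_0$ at the two cusps are $-a$ and $\rho+a$. This proves the second claim.

By \cite{CN}, the genus zero groups with two cusps have $n=4m$ ($m=1$, $3$, $5$, $7$, $11$, $15$, $23$), $n=8m$ ($m=1,3,7$) or $n=9m$ ($m=1,2,5$). Let $E$ be the symmetric product with $d'=1$ and $d''=-2$, $-1$, $-2$, respectively. It has weight zero and no zeros or poles on $\HH_+$. By Lemmas \ref{lem:inv} and \ref{lem:unit}, it is a power of $x$. Comparing orders in $q$ gives
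\[
x=E^{24/\sigma(m)},\qquad x=E^{8/\sigma(m)},\qquad x=E^{6/\sigma(m)},
\]
respectively, where $\sigma(m)=\sum_{d|m}d$. All these exponents are integers.
\end{proof}

\begin{rem}
The exponents of the Picard--Fuchs equation at $s_i$ are $0,1/m_{s_i},2/m_{s_i}$. So the usual conifold exponents $0,\frac12,1$ give $r_i=-\frac12$. For $n=10$ we obtain $a=-\frac34$ and $\tB^{-1}=\cst\eta_1\eta_2\eta_5\eta_{10}$. For $n=12$ we obtain $\nu=1$ and
\[
\tB=\cst x^{1+a}\Big(\frac{\eta_2\eta_6}{\eta_1\eta_3\eta_4\eta_{12}}\Big)^2,\qquad
x=\Big(\frac{\eta_1\eta_3\eta_4\eta_{12}}{\eta_2^2\eta_6^2}\Big)^6 .
\]
These are Propositions 4.1 and 4.3 of \cite{HK}. The theorem is not restricted to the families listed by Lian and Yau, so it proves \cite[Conj.~4.8]{HK} whenever (H1) and (H2) hold. That conjecture also covers $n=16,32,36$, where some cusp must lie in $\CC^*$. We make no claim about families of these three levels.
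\end{rem}

\subsection{K3 differential operators}
A point with local coordinate $u$ is a \textit{LCSL point} of a third order operator if the local solutions are spanned by $u^\rho h$, $u^\rho hL$, $u^\rho hL^2$. Here $h$ is a holomorphic unit and $L-\log u$ is holomorphic. As in \cite{HK}, any exponent $\rho$ is allowed. No family of K3 surfaces is assumed in the next statement.

\begin{thm}\label{thm:op}
For every genus zero group $\Gamma_0(n)_+$ and every constant $c_n$, there is a third order operator $\mathcal D\in\CC(x)[\partial_x]$ with the following properties.
\begin{enumerate}
\item The origin is a LCSL point, and the mirror map is $1/(T_n+c_n)$.
\item The LCSL points are exactly the cusps of $\HH_+/\Gamma_0(n)_+$.
\item The power series solution at the origin is $w_0=x^{-\nu}\eB$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $u$ be a local coordinate at $s\in\PP^1$. If $s$ is not a cusp, $t$ is a power series in $u^{1/m_s}$. If $s$ is a cusp, some M\"obius transform $L$ of $t$ equals $\log u$ plus a holomorphic function. The Schwarzian derivative $Q=\{t,x\}$ is unchanged by M\"obius transformations of $t$. It is therefore single-valued and meromorphic on $\PP^1$, that is, rational.

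The functions $\dot x^{1/2}$ and $t\dot x^{1/2}$ solve $(\partial_x^2+\frac12Q)y=0$. Hence $\dot x$, $t\dot x$, $t^2\dot x$ are annihilated by its symmetric square $\partial_x^3+2Q\partial_x+Q'$. Let $S=x\prod(1-x/s)^{e_s}$, with the exponents of \eqref{eq:product}, and put
\[
\mathcal D=S^{-1}\circ\big(\partial_x^3+2Q\,\partial_x+Q'\big)\circ S .
\]
The coefficients are rational because $S'/S$ is rational. By \eqref{eq:product}, we have $\dot x/S=x^{-\nu}\eB=1+O(x)$. The solutions are this function times the polynomials of degree at most two in $t$. This proves (1) and (3).

At a cusp, the same space is spanned by $S^{-1}\frac{dx}{dL}$ times $1,L,L^2$, and $S^{-1}\frac{dx}{dL}$ is a power of $u$ times a unit. At any other point, all solutions are Puiseux series in $u$, with no logarithms. This proves (2).
\end{proof}

\begin{rem}
The analytic continuations of $w_0$ are nonzero multiples of $(ct+d)^2w_0$, where $(c,d)$ runs over the bottom rows of elements of $\Gamma$. They span a space of dimension three. So a third order operator annihilating $w_0$ is unique up to a rational left factor, and $\mathcal D$ is the K3 differential operator of \cite{HK}.
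\end{rem}

\section{\textbf{Clingher--Doran's family and the Igusa cusp forms}}\label{sec:CD}

\subsection{Normal form and Siegel modular forms}
Let $\check M=U\oplus E_8(-1)\oplus E_7(-1)$. The period domain is the Siegel upper half space $\HH_2$, embedded by
\[
\phi(Z)=(1,-\det Z,Z_{11},Z_{22},Z_{12})\in(U^{\oplus2}\oplus\langle-2\rangle)\otimes\CC .
\]
We have $(\phi,\bar\phi)=4\det\im Z$. Each $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in Sp(4,\ZZ)$ gives an isometry of $\check M^\perp$ which sends $\phi(Z)$ to $\det(CZ+D)\,\phi(gZ)$.

Let $X(\alpha,\beta,\gamma,\delta)$ be the minimal resolution of the quartic with affine equation
\begin{equation}\label{eq:normal}
\ty^2\tz-4\tx^3\tz+3\alpha\tx\tz+\beta\tz+\gamma\tx\tz^2-\tfrac12(\delta\tz^2+1)=0,
\end{equation}
and let $\omega=d\tx\wedge d\tz/(\ty\tz)$. We use two known theorems.

\begin{thm}[Igusa \cite{Ig}]\label{thm:Ig}
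The Siegel modular forms of genus two and even weight form the polynomial ring $\CC[\cE_4,\cE_6,\chi_{10},\chi_{12}]$.
\end{thm}

By the Koecher principle, no growth condition is needed in this statement.

\begin{thm}[{Clingher and Doran \cite[Thms.~1.2, 1.4, 1.5]{CD}}]\label{thm:CD}
For $(\gamma,\delta)\ne(0,0)$, the surface $X(\alpha,\beta,\gamma,\delta)$ is an $\check M$-polarized K3 surface. The period map is an isomorphism from
\[
\cM_{\mathrm{CD}}=\{[\alpha,\beta,\gamma,\delta]\in\PP(2,3,5,6)\mid(\gamma,\delta)\neq(0,0)\}
\]
to $\HH_2/Sp(4,\ZZ)$. Its inverse is given by
\begin{equation}\label{eq:inverse}
(\alpha,\beta,\gamma,\delta)=\big(\cE_4(Z),\ \cE_6(Z),\ 2^{12}3^5\chi_{10}(Z),\ 2^{12}3^6\chi_{12}(Z)\big).
\end{equation}
\end{thm}

This determines the periods up to a factor depending on $Z$. We first show that the factor is constant.

\begin{prop}\label{prop:period}
For the parameters \eqref{eq:inverse}, the period vector of $\omega$ is $\kappa\,\phi(Z)$ with a constant $\kappa\neq0$.
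\end{prop}

\begin{proof}
Outside a proper $Sp(4,\ZZ)$-invariant analytic subset of $\HH_2$, the surfaces form a smooth family. Choose a flat marking locally on this open set. By Theorem \ref{thm:CD}, the period point is $[h\phi(Z)]$ for some $h\in O(\check M^\perp)$. As this group is countable, one $h$ works for all nearby $Z$. After composing the marking of $\check M^\perp$ with $h^{-1}$, the period vector is $\kappa(Z)\phi(Z)$, with $\kappa$ holomorphic and nonzero. Such a marking is unique up to sign, so $\kappa^2$ is single-valued.

The substitution $(\tx,\ty,\tz)\mapsto(\lambda^2\tx,\lambda^3\ty,\lambda^{-6}\tz)$ shows that the periods at $(\lambda^4\alpha,\lambda^6\beta,\lambda^{10}\gamma,\lambda^{12}\delta)$ are $\lambda^{-1}$ times those at $(\alpha,\beta,\gamma,\delta)$. Taking $\lambda=\det(CZ+D)$, we see that $\kappa^2$ is $Sp(4,\ZZ)$-invariant.

By \eqref{eq:normal}, we have $(\ty\tz)^2=G(\tx,\tz)$, where $G$ is a polynomial in $\tx,\tz$ and the parameters. Hence
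\[
4|\kappa|^2\det\im Z=\int_X\omega\wedge\bar\omega
=\cst\int_{\CC^2}\frac{d\mathrm{vol}}{|G|}\ \ge\ \frac{\cst}{\max_{|\tx|,|\tz|\le1}|G|}.
\]
So $\kappa^{-2}$ is bounded near every point of $\HH_2$, and it extends holomorphically. It is a modular form of weight zero, hence a constant.
\end{proof}

\subsection{Period integrals and mirror map}
The family used in \cite[\S5.2]{HK} consists of the hypersurfaces
\[
F=c_0\tx\ty\tz+c_1\ty^2\tz+c_2\tx^3\tz+c_3\tx\tz^2+c_4\tz^2+c_5+c_6\tz=0,
\]
with the two form $\mathrm{Res}\,(c_0\,d\tx\wedge d\ty\wedge d\tz/F)$. Its base is the torus $\cM=(\CC^*)^3$ with coordinates\footnote{The exponent of $c_3$ in $y$ is printed as $2$ in \cite{HK}. Invariance under rescaling requires $3$, which is the value used in the mirror map there.}
\[
x=\frac{c_4c_5}{c_6^2},\qquad y=\frac{c_3^3c_6}{c_2c_4^3},\qquad z=\frac{c_1c_2c_4}{c_0^2c_3}.
\]
As in \cite{HK}, we substitute $\tx\mapsto\tx-\frac12\alpha^{1/2}$ and then $\ty\mapsto\ty-i\sqrt6\,\alpha^{1/4}\tx$ in \eqref{eq:normal}. The result is $F=0$ with
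\[
(c_0,\dots,c_6)=\big(-2i\sqrt6\,\alpha^{1/4},\ 1,\ -4,\ \gamma,\ -\tfrac12(\delta+\alpha^{1/2}\gamma),\ -\tfrac12,\ \beta-\alpha^{3/2}\big),
\]
and the two form is $\cst\alpha^{1/4}\omega$. Under \eqref{eq:inverse}, the coefficients $c_0,c_6,c_3,c_4$ become constant multiples of
\[
f_1=\cE_4^{1/4},\qquad f_6=\cE_6-f_1^6,\qquad f_{10}=\chi_{10},\qquad f_{12}=3\chi_{12}+f_1^2\chi_{10},
\]
respectively. The index is the weight. We obtain
\begin{equation}\label{eq:xyz}
x=\frac{2^{10}3^5f_{12}}{f_6^2},\qquad y=\frac{2f_6f_{10}^3}{f_{12}^3},\qquad z=-\frac{f_{12}}{12f_1^2f_{10}}.
\end{equation}
The exponents of $f_6,f_{10},f_{12}$ in \eqref{eq:xyz} form a matrix of determinant $-1$. So the Laurent monomials of weight zero in the $f_k$ are, up to constants, exactly the Laurent monomials in $x,y,z$. By Theorem \ref{thm:CD}, every point of $\cM$ comes from some $Z\in\HH_2$ and some branch of $f_1$, with all $f_k(Z)\neq0$.

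\begin{prop}\label{prop:mirror}
The origin $(x,y,z)=(0,0,0)$ is a LCSL, the mirror map is \eqref{eq:xyz}, and $w_0=f_1$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:period}, the period vector is $f_1\phi(Z)$ up to a constant. Take the integral coordinates
\[
Z_{11}=t_2+3t_3,\qquad Z_{22}=t_1+t_2+3t_3,\qquad Z_{12}=t_3 ,
\]
and put $p_j=e^{2\pi iZ_{jj}}$. Fourier expansions are series in
\[
p_1^np_2^mq_3^l=q_1^mq_2^{n+m}q_3^{3(n+m)+l}\qquad(n,m\ge0,\ l^2\le4nm),
\]
with $l^2<4nm$ for cusp forms. In Igusa's normalization, their first terms are (see \cite{Ig,EZ})
\begin{align*}
\cE_4&=1+240(p_1+p_2)+\cdots,&\chi_{10}&=-\tfrac14p_1p_2(q_3-2+q_3^{-1})+\cdots,\\
\cE_6&=1-504(p_1+p_2)+\cdots,&\chi_{12}&=\tfrac1{12}p_1p_2(q_3+10+q_3^{-1})+\cdots.
\end{align*}
The omitted terms on the left have $n+m\ge2$ and $|l|\le n+m$, so they are divisible by $q_2^2q_3^4$. Those on the right have $m\geq1$, $n+m\ge3$ and $|l|<n+m$, so they are divisible by $q_1q_2^3q_3^7$. Thus $f_1\equiv1$ modulo $q_2q_3^3$, and up to factors $1+O(q)$,
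\[
f_6\sim-864\,q_2q_3^3,\qquad f_{10}\sim-\tfrac14q_1q_2^2q_3^5,\qquad f_{12}\sim3\,q_1q_2^2q_3^6 .
\]
Now \eqref{eq:xyz} gives $x\sim q_1$, $y\sim q_2$ and $z\sim q_3$.
\end{proof}

\subsection{Conifold regularity}
\begin{prop}\label{prop:conifold}
Conifold regularity determines the exponents $r_i$ uniquely, and gives
\begin{equation}\label{eq:monomial}
\tB=\cst\frac{x^{a_1}y^{a_2}z^{a_3}}{f_1}.
\end{equation}
\end{prop}

\begin{proof}
Put $J=\partial(\log x,\log y,\log z)/\partial(t_1,t_2,t_3)$. As the Jacobian of three functions of weight zero, it has weight three. For four forms, let $W$ denote the determinant in which a form $f$ of weight $k$ contributes the column ${}^t(kf,\partial_{t_1}f,\partial_{t_2}f,\partial_{t_3}f)$. The passage from $f_1,f_6,f_{10},f_{12}$ to Igusa's generators is triangular. The chain rule and \eqref{eq:xyz} therefore give
\[
W(\cE_4,\cE_6,\chi_{10},\chi_{12})=\tfrac43f_1^3\,W(f_1,f_6,f_{10},f_{12})=\pm\tfrac43f_1^4f_6f_{10}f_{12}\,J .
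\]
The left side is holomorphic and has weight $35$ (cf.~\cite{AI}). By Theorem \ref{thm:Ig}, its square is a polynomial in the $f_k$. Hence
\[
P:=J^2/f_1^6
\]
is a Laurent polynomial of weight zero in the $f_k$, that is, a Laurent polynomial in $x,y,z$. By Proposition \ref{prop:mirror}, $P$ is holomorphic and nonzero at the origin. So it is a polynomial with nonzero constant term.

At a point of $\cM$ outside the discriminant, the period map is a local holomorphic right inverse of \eqref{eq:xyz}, so $J\ne0$. It follows that $P=\cst\prod dis_i^{\,n_i}$ with integers $n_i\ge0$. Since $w_0=f_1$, formula \eqref{eq:BCOV} reads
\[
\tB=\frac{J}{f_1^4}\,x^{a_1}y^{a_2}z^{a_3}\prod_i dis_i^{\,r_i}
=\cst\frac{x^{a_1}y^{a_2}z^{a_3}}{f_1}\prod_i dis_i^{\,r_i+n_i/2}.
\]
The form $f_1$ is finite and nonzero over all of $\cM$. So conifold regularity means $r_i=-n_i/2$ for all $i$.
\end{proof}

\subsection{Regularity conditions at orbifold points}
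The exponents of the monomials in $F/\tx\ty\tz$ are $v_0=(0,0,0)$ and
\begin{gather*}
v_1=(-1,1,0),\quad v_2=(2,-1,0),\quad v_3=(0,-1,1),\\
v_4=(-1,-1,1),\quad v_5=(-1,-1,-1),\quad v_6=(-1,-1,0).
\end{gather*}
The torus $\cM$ is compactified by the toric variety $\PP_{SecP}$ of their secondary polytope \cite[Ch.~7]{GKZ}. Its fixed points $p_T$ correspond to the regular triangulations $T$. Such a $T$ is induced by the lower convex hull of the points $(v_i,h_i)$, for generic heights $h_i$. A Laurent monomial in $x,y,z$, written as $\prod c_i^{\lambda_i}$, is regular and vanishes at $p_T$ if $\sum\lambda_ih_i>0$ for all generic heights inducing $T$.

The affine function $\ell(u)=1-2u_1-3u_2+6u_3$ vanishes at $v_1,v_2,v_5$. At $v_0,v_6,v_3,v_4$ it takes the values $1,6,10,12$, which are the weights of the corresponding forms $f_k$. So $\{1,2,5\}$ is a facet of the convex hull containing no other $v_i$, and each $T$ contains exactly one simplex $\{1,2,5,j\}$. We call $k=\ell(v_j)$ the \textit{weight} of $T$.

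\begin{lem}\label{lem:facet}
Let $T$ have weight $k$. As $(x,y,z)\to p_T$, the point $[\alpha,\beta,\gamma,\delta]$ of $\PP(2,3,5,6)$ tends to
\[
[1,1,0,0],\qquad[0,1,0,0],\qquad[0,0,1,0],\qquad[0,0,0,1]
\]
for $k=1,6,10,12$, respectively.
\end{lem}

\begin{proof}
Take $i\notin\{1,2,5,j\}$ and put $m=\ell(v_i)$. Up to a constant, $f_m^k/f_k^m$ is a Laurent monomial in $x,y,z$. In terms of the coefficients, it is $c_i^k$ times a monomial in $c_1,c_2,c_5,c_j$. Subtracting an affine function from the heights changes neither $T$ nor their pairing with the exponents of this monomial. So we may assume that the heights vanish on the simplex $\{1,2,5,j\}$. Then $h_i>0$, and the pairing equals $kh_i>0$. Thus $f_m^k/f_k^m\to0$ for every $m\ne k$. Rescaling so that $f_k=1$, we obtain the stated limits.
\end{proof}

In the notation of \cite[App.~C.3]{HK}, put
\begin{gather*}
T_9=\{\{1,2,3,4\},\{1,2,4,5\}\},\qquad T_{12}=\{\{1,3,4,5\},\{1,2,3,5\}\},\\
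T_{16}=\{\{1,3,5,6\},\{1,3,4,6\},\{1,2,3,5\}\}.
\end{gather*}

\begin{thm}\label{thm:igusa}
The orbifold points of $\PP_{SecP}$ are those given by $T_9$, $T_{12}$ and $T_{16}$. Conifold regularity and regularity at any one of them determine the parameters of $\tB$ uniquely.
\begin{enumerate}
\item For $T_{12}$ and $T_{16}$, we have $(a_1,a_2,a_3)=(-\frac1{10},-\frac15,-\frac12)$ and
\[
\tB=\cst\chi_{10}^{-1/10}.
\]
\item For $T_9$, we have $(a_1,a_2,a_3)=(-\frac1{12},-\frac16,-\frac12)$ and
\[
\tB=\cst\big(3\chi_{12}+\chi_{10}\cE_4^{1/2}\big)^{-1/12}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ have weight $k$. Let $\tilde x_1,\tilde x_2,\tilde x_3$ be toric coordinates at a fixed point over $p_T$ in any toric resolution.

\textit{Weights $1$ and $6$.} Suppose that the local monodromy is finite. Restrict to a curve $\tilde x_i=b_iu^N$, with general $b_i$ and suitable $N>0$. The period point $Z(u)\in\HH_2$ is then single-valued on a small punctured disc. For each real vector $\xi\ne0$, the function ${}^t\xi Z(u)\xi$ maps this punctured disc to $\HH_+$. Since $\HH_+$ is isomorphic to a disc, Riemann's extension theorem and the maximum principle extend the function to $u=0$ with value in $\HH_+$. Hence $Z(u)$ has a limit in $\HH_2$. This contradicts Theorem \ref{thm:CD}, because the limit in Lemma \ref{lem:facet} is not in $\cM_{\mathrm{CD}}$. So $p_T$ is not an orbifold point.

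\textit{Weights $10$ and $12$.} Now the limit in Lemma \ref{lem:facet} lies in $\cM_{\mathrm{CD}}$. The action on $\HH_2$ is properly discontinuous. Hence each branch of $Z$ tends to a point $Z_0\in\HH_2$, and the local monodromy lies in the finite stabilizer of $Z_0$. Thus $p_T$ is an orbifold point. By Lemma \ref{lem:facet}, we also have $f_k(Z_0)\neq0$.

From \eqref{eq:xyz} we read $f_k=\cst f_1^k\,xy^2z^{k/2}$ for $k=10,12$. So \eqref{eq:monomial} becomes
\[
\tB=\cst f_k^{-1/k}\cdot x^{a_1+1/k}\,y^{a_2+2/k}\,z^{a_3+1/2}.
\]
The first factor has a finite nonzero limit. The second is a monomial in $\tilde x_1,\tilde x_2,\tilde x_3$ with rational exponents, so it has such a limit only if it is trivial. Regularity therefore means $(a_1,a_2,a_3)=(-\frac1k,-\frac2k,-\frac12)$, and then $\tB=\cst f_k^{-1/k}$.

\textit{The triangulations of weights $10$ and $12$.} These contain $\{1,2,3,5\}$ and $\{1,2,4,5\}$, respectively. The relations
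\[
5v_1+3v_2+v_3+v_5=0,\qquad 6v_1+4v_2+v_4+v_5=0
\]
show that $v_0$ is interior to both simplices, so it is not a vertex of $T$. The points $v_2,\dots,v_6$ lie in the plane $u_2=-1$. They form a quadrilateral $v_2v_3v_4v_5$, with $v_6$ the midpoint of the side $v_4v_5$. Hence $T$ is the cone with apex $v_1$ over a triangulation of this quadrilateral. In weight $12$, the triangle $\{2,4,5\}$ leaves only $\{2,3,4\}$, which gives $T_9$. In weight $10$, the triangle $\{2,3,5\}$ leaves $\{3,4,5\}$, which is either kept or divided at $v_6$. This gives $T_{12}$ and $T_{16}$.
\end{proof}

\end{document}
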